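\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\M}{\mathbf{M}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tA}{{\tilde A}}
\newcommand{\tC}{{\tilde C}}
\newcommand{\tpsi}{{\tilde\psi}}
\newcommand{\ta}{{\tilde a}}
\newcommand{\tc}{{\tilde c}}
\newcommand{\twist}{{\rm twist}}
\newcommand{\can}{{\rm can}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Separable functors of entwined modules]{Separable functors of entwined modules without exactness assumptions}
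\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the separability of the induction functor of an arbitrary morphism of entwining structures, and of its right adjoint. For bijective entwining maps over a field we determine when Brzezi\'nski's original criteria hold without their exactness assumptions. The first holds for all morphisms with source algebra $A$ if and only if all finitely presented right $A$-modules are reflexive. The second holds for all morphisms with target coalgebra $\tC$ if and only if $\tC$ generates its right comodules.
\end{abstract}
\maketitle

\section{Introduction}

\noindent A morphism of entwining structures $(f,g):(A,C)_\psi\to(\tA,\tC)_\tpsi$ induces a functor $F=-\ot_A\tA$ between categories of entwined modules. For an admissible morphism its right adjoint is $G=-\square_\tC C$. Brzezi\'nski \cite[Theorem~3.4]{Brz} proved that $F$ is separable, in the sense of \cite{NVV}, precisely when $(f,g)$ is \emph{totally integrable}, and that $G$ is separable precisely when $(f,g)$ is \emph{totally cointegrable}. Each statement carries an exactness assumption. In the first, the cotensor product has to preserve the cokernels which define $F$. In the second, the tensor product has to preserve the kernels which define $G$. G\'omez-Torrecillas \cite{Gom} extended the theorem to homomorphisms of corings, assuming that suitable modules preserve the equalisers which define cotensor products. Forgetful functors and variants of separability are studied in, for example, \cite{Brz2}, \cite{BCT} and \cite{AB}.

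We remove the exactness assumptions, and admissibility as well. To do so we let integrals take values in a module $X$ instead of $A$, and define cointegrals on a comodule $U$ instead of $\tC$. For suitable $X$ and $U$, which always exist, this characterises separability for every morphism over every commutative ring (Theorem~\ref{main}). If the coalgebras are flat, $X$ can be any sufficiently large injective module and $U$ any generator.

We then decide when the change of coefficients is needed. For bijective entwining maps over a field, total integrability characterises the separability of $F$ for all morphisms with source algebra $A$ if and only if every finitely presented right $A$-module is reflexive. Total cointegrability characterises the separability of $G$ for all morphisms with target coalgebra $\tC$ if and only if $\tC$ generates its right comodules (Theorem~\ref{range}). For a noetherian algebra the first condition means that it is quasi-Frobenius. For a Hopf algebra the second means that it has a non-zero integral. In particular, deleting the exactness assumptions makes both parts of \cite[Theorem~3.4]{Brz} false, already in finite dimension.

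The detection of separability at a single object has a precedent in Sugano's separable bimodules, see \cite{CZ}, \cite{ABM}. Our proof of Theorem~\ref{main} combines the method of \cite{Brz} with the usual extension of natural transformations from a dense subcategory. The counterexamples use the encoding of differentials by coactions, which goes back to Pareigis \cite{Par}, and the presentations by matrix coalgebras familiar from Tannaka duality \cite{JS}.

Section~2 recalls the functors and the conditions of \cite{Brz}. Section~3 contains the general criterion, and Section~4 compares it with the original one. Sections~5 and~6 construct the counterexamples. In Section~7 these results are combined.

The ground ring $k$ is commutative, and from Section~5 on it is a field. Our notation is that of \cite{Brz}. Thus $\M_A$ and $\M^C$ are the categories of right modules and comodules, $\rho_M$ is an action, $\rho^M$ is a coaction, and an object also denotes its identity map. We write $\Delta_C(c)=c_{(1)}\ot c_{(2)}$.

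\section{Preliminaries on induction functors}

\noindent An \emph{entwining structure} $(A,C)_\psi$ consists of an algebra, a coalgebra and a linear map $\psi:C\ot A\to A\ot C$, $c\ot a\mapsto a_\alpha\ot c^\alpha$, such that
\begin{align*}
(ab)_\alpha\ot c^\alpha&=a_\alpha b_\beta\ot c^{\alpha\beta}, & 1_\alpha\ot c^\alpha&=1\ot c,\\
a_\alpha\ot\Delta_C(c^\alpha)&=a_{\alpha\beta}\ot c_{(1)}{}^\beta\ot c_{(2)}{}^\alpha, & a_\alpha\eps_C(c^\alpha)&=a\eps_C(c).
\end{align*}
The objects of $\M_A^C(\psi)$ are the right $A$-modules and $C$-comodules $M$ with $\rho^M(m\cdot a)=m_{(0)}\cdot a_\alpha\ot m_{(1)}{}^\alpha$. The functor $-\ot C:\M_A\to\M_A^C(\psi)$ is right adjoint, and $-\ot A:\M^C\to\M_A^C(\psi)$ is left adjoint, to the respective forgetful functor. The map $\psi$ is a morphism of entwined modules.

Let $(f,g):(A,C)_\psi\to(\tA,\tC)_\tpsi$ be a morphism, i.e., an algebra map and a coalgebra map with $(f\ot g)\psi=\tpsi(g\ot f)$. It defines a functor
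\[
F=-\ot_A\tA:\M_A^C(\psi)\to\M_\tA^\tC(\tpsi),\qquad
\rho^{F(M)}(m\ot\ta)=m_{(0)}\ot\ta_\alpha\ot g(m_{(1)})^\alpha .
\]
Comodules and entwined modules are coalgebras for colimit-preserving comonads on module categories. Their categories are therefore locally presentable, with colimits computed in $k$-modules. As $F$ preserves colimits, it has a right adjoint $G$, and $G$ preserves $\kappa$-directed colimits for some regular cardinal $\kappa$ (see \cite[Chapters~1 and~2]{AR}). Fix such a $\kappa$, and call an $A$-module \emph{small} if it has a presentation with fewer than $\kappa$ generators and relations.

Denote the unit by $\Phi:1\to GF$ and the counit by $\Psi:FG\to1$. By Rafael's theorem \cite{Raf}, $F$ is separable if and only if $\Phi$ has a natural retraction, and $G$ is separable if and only if $\Psi$ has a natural section.

The morphism is \emph{admissible} if
\[
N\square_\tC(C\ot C)=(N\square_\tC C)\ot C,\qquad
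(Y\ot C\ot\tA)\square_\tC C=Y\ot((C\ot\tA)\square_\tC C)
\]
for all $N\in\M_\tA^\tC(\tpsi)$ and $Y\in\M_A$. Over a field this is automatic. If $(f,g)$ is admissible or $C$ is $k$-flat, then $G(N)=N\square_\tC C$, with coaction $N\ot\Delta_C$ and action $(n\ot c)\cdot a=n\cdot f(a_\alpha)\ot c^\alpha$, and
\[
\Phi_M(m)=m_{(0)}\ot1\ot m_{(1)},\qquad \Psi_N(n\ot c\ot\ta)=\eps_C(c)\,n\cdot\ta
\]
(see \cite{Brz}, \cite{Gom}). In these two cases we always take $\kappa=\aleph_0$, so that \emph{small means finitely presented}.

\begin{definition}[\cite{Brz}]
Let $(f,g)$ be admissible, and put $K=(C\ot\tA)\square_\tC C$ and $Z=(\tA\ot C)\ot_A\tA$.

(1) $(f,g)$ is \emph{totally integrable} if there is $\lambda\in\Hom_A(K,A)$ such that
\begin{gather}
\mu_A(A\ot\lambda)(\psi\ot\tA\ot C)=\lambda\,(C\ot\mu_\tA(f\ot\tA)\ot C)
\quad\text{on }(C\ot A\ot\tA)\square_\tC C,\tag{I1}\\
\psi(C\ot\lambda)(\Delta_C\ot\tA\ot C)=(\lambda\ot C)\rho^K,\tag{I2}\\
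\lambda(c_{(1)}\ot1\ot c_{(2)})=\eps_C(c)1.\tag{I3}
\end{gather}

(2) $(f,g)$ is \emph{totally cointegrable} if there is $\z\in\Hom^\tC(\tC,Z)$ such that
\begin{gather}
\ta_\alpha\cdot\z(\tc^\alpha)=\z(\tc)\cdot\ta,\tag{C1}\\
\bigl((\tA\ot(g\ot C)\Delta_C)\ot_A\tA\bigr)\z=\bigl((\tpsi\ot C)\ot_A\tA\bigr)(\tC\ot\z)\Delta_\tC,\tag{C2}\\
\mu_\tA\bigl((\tA\ot\eps_C)\ot_A\tA\bigr)\z(\tc)=\eps_\tC(\tc)1.\tag{C3}
\end{gather}
\end{definition}

\section{Separable functors for arbitrary morphisms}

\noindent In this section $(f,g)$ is any morphism of entwining structures. For $Y\in\M_A$ and $V\in\M^\tC$ put
\[
T(Y)=GF(Y\ot C),\qquad S(V)=FG(V\ot\tA).
\]
For $X\in\M_A$ and $U\in\M^\tC$, the endomorphisms of the entwined modules $X\ot C$ and $U\ot\tA$ are, respectively, the maps
\begin{align*}
\hat h&=(h\ot C)(X\ot\Delta_C), & h&\in\Hom_A(X\ot C,X),\\
\check h&=(U\ot\mu_\tA)(h\ot\tA), & h&\in\Hom^\tC(U,U\ot\tA).
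\end{align*}

\begin{definition}
(1) $(f,g)$ is \emph{totally $X$-integrable} if there is $\lambda\in\Hom_A(T(X),X)$ such that
\begin{align}
\lambda\,\Phi_{X\ot C}&=X\ot\eps_C,\label{x1}\\
\lambda\, GF(\hat h)&=h(\lambda\ot C)\rho^{T(X)}\qquad\text{for all }h\in\Hom_A(X\ot C,X).\label{x2}
\end{align}

(2) $(f,g)$ is \emph{totally $U$-cointegrable} if there is $\z\in\Hom^\tC(U,S(U))$ such that
\begin{align}
\Psi_{U\ot\tA}\,\z&=U\ot1_\tA,\label{u1}\\
FG(\check h)\,\z&=\rho_{S(U)}(\z\ot\tA)h\qquad\text{for all }h\in\Hom^\tC(U,U\ot\tA).\label{u2}
\end{align}
\end{definition}

A module $Y$ is \emph{$X$-reflexive} if the evaluation map
\[
\delta_Y:Y\to Y^{\circ\circ}:=\Hom_{\End_A(X)}(\Hom_A(Y,X),X)
\]
is bijective. For $X=A$ this is ordinary reflexivity.

\begin{definition}\label{test}
(1) $X\in\M_A$ is a \emph{test module} if, for every small $Y$,

(a) $Y$ is $X$-reflexive, and

(b) the maps $h(u\ot C):Y\ot C\to X$, where $u\in\Hom_A(Y,X)$ and $h\in\Hom_A(X\ot C,X)$, are jointly injective.

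(2) $U\in\M^\tC$ is a \emph{test comodule} if the evaluation $\Hom^\tC(U,V)\ot_{\End^\tC(U)}U\to V$ is bijective for every $V\in\M^\tC$.
\end{definition}

\begin{proposition}\label{exist}
(1) Test modules and test comodules always exist.

(2) If $C$ is $k$-flat, $X$ is injective and every cyclic $A$-module embeds in a finite power of $X$, then $X$ is a test module.

(3) If $\tC$ is $k$-flat, the test comodules are the generators of $\M^\tC$.
\end{proposition}

\begin{proof}
(1) Let $X$ be the direct sum of the modules $Y\oplus(Y\ot C)$ over representatives $Y$ of the small modules. Direct summands of $X$ are $X$-reflexive, which gives (a). For (b) take the inclusion $u:Y\to X$, and for $h$ the projection $X\ot C\to Y\ot C$ followed by the inclusion in $X$.

Since $\M^\tC$ is locally presentable, there is a set of comodules $V_i$ such that each $V$ is the colimit of the diagram of all morphisms $u:V_i\to V$. Let $U=\bigoplus_iV_i$, with injections $\iota_i$ and projections $p_i$. The maps $v\mapsto up_i\ot\iota_i(v)$ form a cocone, and so define a right inverse of the evaluation. This right inverse is surjective, because $h\ot\iota_i(v)=h\iota_ip_i\ot\iota_i(v)$ for all $h:U\to V$.

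(2) By injectivity, $X$ is a cogenerator and every finitely generated $Y$ has an embedding $\iota=(\iota_1,\dots,\iota_n):Y\to X^n$. Flatness of $C$ now gives (b). The map $\delta_Y$ is injective. Given $\xi\in Y^{\circ\circ}$, put $x=(\xi(\iota_1),\dots,\xi(\iota_n))$. Then $\xi(e\iota)=e(x)$ for all $e:X^n\to X$. Every $e$ which kills $\iota(Y)$ thus kills $x$, so $x=\iota(y)$ for some $y\in Y$. As every map $Y\to X$ has the form $e\iota$, we get $\xi=\delta_Y(y)$.

(3) This is \cite[3.4(2)]{Wis}, a form of the Gabriel--Popescu theorem.
\end{proof}

Over a field one may therefore take for $X$ the injective hull of $\bigoplus_IA/I$, where $I$ runs through the right ideals. For $U$ one may take the direct sum of the duals of the finite-dimensional subcoalgebras of $\tC$. If $A$ is finite-dimensional, $X=A^*$ suffices, and if $\tC$ is finite-dimensional, so does $U=\tC^*$.

\begin{theorem}\label{main}
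Let $(f,g)$ be a morphism of entwining structures over a commutative ring, $X$ a test module and $U$ a test comodule.

(1) $F$ is separable if and only if $(f,g)$ is totally $X$-integrable.

(2) $G$ is separable if and only if $(f,g)$ is totally $U$-cointegrable.

\noindent The `only if' parts hold for arbitrary $X$ and $U$.
\end{theorem}

\begin{proof}
(1) Let $\nu$ be a natural retraction of $\Phi$, and put $\lambda=(X\ot\eps_C)\nu_{X\ot C}$. Then \eqref{x1} holds. Colinearity gives $\nu_{X\ot C}=(\lambda\ot C)\rho^{T(X)}$, and naturality gives $\lambda\,GF(\hat h)=h\nu_{X\ot C}$. This proves \eqref{x2}.

Conversely, let $\lambda$ satisfy \eqref{x1} and \eqref{x2}. Taking $h=e\ot\eps_C$ we find $\lambda T(e)=e\lambda$ for all $e\in\End_A(X)$. Hence, for small $Y$ and $t\in T(Y)$, the map $u\mapsto\lambda(T(u)t)$ belongs to $Y^{\circ\circ}$. By reflexivity there is a unique map $\lambda_Y:T(Y)\to Y$ such that
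\begin{equation}\label{ext}
u\lambda_Y=\lambda T(u)\qquad\text{for all }u\in\Hom_A(Y,X).
\end{equation}
The maps $u$ are jointly injective, so $\lambda_Y$ is $A$-linear and natural in $Y$. Since $T$ preserves $\kappa$-directed colimits, this family extends uniquely to a natural transformation on $\M_A$, and \eqref{ext} holds for every $Y$.

We claim that, for every $Y$,
\begin{equation}\label{two}
\lambda_Y\Phi_{Y\ot C}=Y\ot\eps_C,\qquad
\lambda_{Y\ot C}\,GF(Y\ot\Delta_C)=(\lambda_Y\ot C)\rho^{T(Y)}.
\end{equation}
All four maps are natural in $Y$ and their domains preserve $\kappa$-directed colimits, so we may assume that $Y$ is small. The first equality follows from
\[
u\lambda_Y\Phi_{Y\ot C}=\lambda\Phi_{X\ot C}(u\ot C)=u\ot\eps_C .
\]
For the second, let $w=h(u\ot C)$ be as in Definition~\ref{test}. By \eqref{ext} and \eqref{x2},
\begin{align*}
w\lambda_{Y\ot C}\,GF(Y\ot\Delta_C)
&=\lambda\,GF\bigl((w\ot C)(Y\ot\Delta_C)\bigr)=\lambda\,GF(\hat h)\,T(u)\\
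&=h(\lambda T(u)\ot C)\rho^{T(Y)}=w(\lambda_Y\ot C)\rho^{T(Y)}.
\end{align*}
The maps $w$ are jointly injective, which proves the claim.

For $M\in\M_A^C(\psi)$ define $\nu_M=\lambda_M\,GF(\rho^M)$. This map is $A$-linear and natural, and $\nu_M\Phi_M=\lambda_M\Phi_{M\ot C}\rho^M=M$. It is colinear because, by naturality and \eqref{two},
\begin{align*}
\rho^M\nu_M&=\lambda_{M\ot C}\,GF\bigl((\rho^M\ot C)\rho^M\bigr)
=\lambda_{M\ot C}\,GF(M\ot\Delta_C)\,GF(\rho^M)\\
&=(\lambda_M\ot C)\rho^{T(M)}GF(\rho^M)=(\nu_M\ot C)\rho^{GF(M)}.
\end{align*}
Thus $F$ is separable.

(2) If $\nu$ is a natural section of $\Psi$, put $\z=\nu_{U\ot\tA}(U\ot1_\tA)$. Then \eqref{u1} holds, and both sides of \eqref{u2} equal $\nu_{U\ot\tA}h$.

Conversely, let $\z$ satisfy \eqref{u1} and \eqref{u2}. Taking $h=e\ot1_\tA$ gives $S(e)\z=\z e$ for all $e\in\End^\tC(U)$. As $U$ is a test comodule, for each $V$ there is a unique linear map $\z_V:V\to S(V)$ with $\z_Vu=S(u)\z$ for all $u:U\to V$. The images of the maps $u$ span $V$. Hence $\z_V$ is colinear and natural, and $\Psi_{V\ot\tA}\z_V=V\ot1_\tA$.

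Since $U$ generates both $V$ and $U\ot\tA$, the images of the maps $w=(u\ot\tA)h$ span $V\ot\tA$. By \eqref{u2},
\[
FG(V\ot\mu_\tA)\,\z_{V\ot\tA}\,w=S(u)FG(\check h)\z
=S(u)\rho_{S(U)}(\z\ot\tA)h=\rho_{S(V)}(\z_V\ot\tA)w,
\]
and so $FG(V\ot\mu_\tA)\,\z_{V\ot\tA}=\rho_{S(V)}(\z_V\ot\tA)$.

For $N\in\M_\tA^\tC(\tpsi)$ put $\nu_N=FG(\rho_N)\z_N$. This is a natural colinear section of $\Psi_N$. It is $\tA$-linear, because
\[
\nu_N\rho_N=FG\bigl(\rho_N(\rho_N\ot\tA)\bigr)\z_{N\ot\tA}
=FG(\rho_N)\rho_{S(N)}(\z_N\ot\tA)=\rho_{FG(N)}(\nu_N\ot\tA).
\]
Thus $G$ is separable.
\end{proof}

\section{Bijective entwining structures}

\noindent For bijective entwining maps, the choices $X=A$ and $U=\tC$ give back the notions of \cite{Brz}.

\begin{proposition}\label{compare}
Let $(f,g)$ be admissible.

(1) If $\psi$ is bijective and $C$ is $k$-projective, then $(f,g)$ is totally integrable if and only if it is totally $A$-integrable.

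(2) If $\tpsi$ is bijective and $\tC$ is $k$-projective, then $(f,g)$ is totally cointegrable if and only if it is totally $\tC$-cointegrable.
\end{proposition}

\begin{proof}
(1) The isomorphism $\psi$ identifies $T(A)$ with $GF(C\ot A)=K$. For a right $A$-linear $\lambda$, condition \eqref{x1} becomes (I3).

Applying $GF$ to the left multiplications on $A\ot C$ gives a left action ${}_K\rho$ of $A$ on $K$. Since $\psi(c\ot a)=(1\ot c)\cdot a$, we have
\[
{}_K\rho\,(\psi\ot\tA\ot C)=C\ot\mu_\tA(f\ot\tA)\ot C .
\]
Here $\psi\ot\tA\ot C$ is a bijection from $(C\ot A\ot\tA)\square_\tC C$ onto $A\ot K$. So (I1) says that $\lambda$ is left $A$-linear. So does \eqref{x2}, when $\hat h$ is restricted to the left multiplications.

Assume then that $\lambda$ is left $A$-linear, and write $\ell=\Delta_C\ot\tA\ot C:K\to C\ot K$. For $h\in\Hom_A(A\ot C,A)$ let $\chi(c)=h(1\ot c)$. Then $h\psi(c\ot a)=\chi(c)a$ and $\hat h(1\ot c)=\chi(c_{(1)})\ot c_{(2)}$. Consequently $GF(\hat h)={}_K\rho(\chi\ot K)\ell$, and
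\[
\lambda\,GF(\hat h)=h\psi(C\ot\lambda)\ell .
\]
Thus \eqref{x2} is (I2) composed with $h$. The maps $h$ are jointly injective, since $A\ot C\cong C\ot A$ is a projective right $A$-module. Hence \eqref{x2} is equivalent to (I2).

(2) Identify $\tC\ot\tA$ with $N=\tA\ot\tC$ by $\tpsi$. Then $G(N)=\tA\ot C$ and $S(\tC)=Z$. Colinear maps into $N$ are determined by their composites with $\tA\ot\eps_\tC$, so \eqref{u1} is equivalent to (C3).

Put $\eta(\tc)=1\ot\tc$, and let $\sigma:N\to Z$ be the right $\tA$-linear map with $\sigma\eta=\z$. Condition \eqref{u2} says that $FG(\theta)\z=\sigma\theta\eta$ for all endomorphisms $\theta$ of $N$. For left multiplications this reads $\ta\cdot\z(\tc)=\sigma(\ta\ot\tc)$. Composing with the bijection $\tpsi$ turns this equality into (C1).

Assume (C1). Every $\theta$ equals $(t\ot\tC)(\tA\ot\Delta_\tC)$ for some $t\in\Hom_\tA(N,\tA)$, and then
\[
G(\theta)(\ta\ot c)=t(\ta\ot g(c_{(1)}))\ot c_{(2)},\qquad
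\sigma\theta\eta(\tc)=t(1\ot\tc_{(1)})\cdot\z(\tc_{(2)}).
\]
Thus \eqref{u2} is (C2) composed with $(t\ot C)\ot_A\tA$. The domain of this map is identified by $\tpsi$ with $\tC\ot Z$. For $\xi\in\tC^*$ and $t=(\xi\ot\tA)\tpsi^{-1}$ the map becomes $\xi\ot Z$. These maps are jointly injective because $\tC$ is projective. Hence \eqref{u2} is equivalent to (C2).
\end{proof}

\begin{corollary}\label{positive}
Let $(f,g)$ be admissible.

(1) Suppose that $\psi$ is bijective, $C$ is $k$-projective and all finitely presented right $A$-modules are reflexive. Then $F$ is separable if and only if $(f,g)$ is totally integrable.

(2) Suppose that $\tpsi$ is bijective and that $\tC$ is $k$-projective and generates $\M^\tC$. Then $G$ is separable if and only if $(f,g)$ is totally cointegrable.
\end{corollary}

\begin{proof}
In (1), let $Y$ be finitely presented. The maps $u:Y\to A$ are jointly injective, and so are the maps $u\ot C$, since $C$ is projective. As $A\ot C$ is a projective right $A$-module, $A$ is a test module. In (2), $\tC$ is a test comodule by Proposition~\ref{exist}. Now apply Theorem~\ref{main} and Proposition~\ref{compare}.
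\end{proof}

\section{Non-separable induction functors}

\noindent From now on $k$ is a field. We first associate a morphism of entwining structures to a derivation.

\begin{lemma}\label{der}
Let $f:A\to B$ be an algebra map, $\Omega$ a $B$-bimodule and $d:B\to\Omega$ a derivation with $df=0$. Let $\tA=B\oplus\Omega$, with $\Omega^2=0$. There is a morphism $(f,g):(A,k)_\twist\to(\tA,\tC)_\tpsi$, with $\dim\tC=2$ and $\tpsi$ bijective, such that
\[
GF(Y)=\ker(Y\ot_Ad:Y\ot_AB\to Y\ot_A\Omega)\oplus(Y\ot_A\Omega)
\]
naturally in $Y\in\M_A$, and $\Phi_Y(y)=y\ot1$.
\end{lemma}

\begin{proof}
Extend $d$ by zero on $\Omega$. Let $a\mapsto\bar a$ be the automorphism of $\tA$ equal to $1$ on $B$ and to $-1$ on $\Omega$. Let $\tC$ have basis $\gamma,\gamma'$, where $\gamma$ is group-like and $\Delta(\gamma')=\gamma\ot\gamma'+\gamma'\ot\gamma$. Define a bijection by
\[
\tpsi(\gamma\ot a)=a\ot\gamma+da\ot\gamma',\qquad \tpsi(\gamma'\ot a)=\bar a\ot\gamma'.
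\]
The entwining axioms reduce to the identities $d(ab)=a\,db+da\,\bar b$, $d^2=0$ and $d\bar a+\overline{da}=0$, all of which hold. Setting $g(1)=\gamma$ gives a morphism because $df=0$. The coaction on $F(Y)$ sends $y\ot a$ to $y\ot a\ot\gamma+y\ot da\ot\gamma'$. Hence $GF(Y)$ is the kernel of $Y\ot_Ad$ on $Y\ot_A\tA$.
\end{proof}

\begin{theorem}\label{neg1}
Let $X$ be a finitely presented right $A$-module. There is a totally $X$-integrable morphism $(A,k)_\twist\to(\tA,\tC)_\tpsi$, with $\dim\tC=2$ and $\tpsi$ bijective, for which $F$ is separable only if every finitely presented right $A$-module is $X$-reflexive. If $X$ is finite-dimensional, so is $\tA$.
\end{theorem}

\begin{proof}
Let $B=\End_k(X)^{\rm op}$, and let $f:A\to B$ be the action on $X$. Choose a basis $\mathcal E$ of $\End_A(X)$, and apply Lemma~\ref{der} to
\[
\Omega=\prod_{e\in\mathcal E}B,\qquad d(b)=(e\circ b-b\circ e)_{e\in\mathcal E}.
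\]
Consider the natural map
\[
Y\ot_AB\to\Hom_k(\Hom_A(Y,X),X),\qquad y\ot b\mapsto\bigl(u\mapsto b(u(y))\bigr).
\]
Both sides are right exact in $Y$, and the map is bijective for $Y=A$. It is therefore bijective for every finitely presented $Y$. For such $Y$ the functor $Y\ot_A-$ also preserves products. Under these identifications the $e$-component of $Y\ot_Ad$ sends $\xi$ to the map $u\mapsto e(\xi(u))-\xi(eu)$. Hence
\[
GF(Y)=Y^{\circ\circ}\oplus(Y\ot_A\Omega),\qquad \Phi_Y=(\delta_Y,0),
\]
naturally in finitely presented $Y$.

The map $\delta_X$ is bijective, with inverse given by evaluation at the identity. Let $\lambda:GF(X)\to X$ be the first projection followed by $\delta_X^{-1}$. It is a retraction of $\Phi_X$, and $\lambda\,GF(e)=e\lambda$ for all $e\in\End_A(X)$. Since $C=k$, these are conditions \eqref{x1} and \eqref{x2}.

Suppose that $F$ is separable. Then there are retractions $r_Y$ of $\delta_Y$, natural in finitely presented $Y$, and necessarily $r_X=\delta_X^{-1}$. For $\xi\in Y^{\circ\circ}$ and $u:Y\to X$ we obtain
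\[
u(r_Y\xi)=r_X(u^{\circ\circ}\xi)=\xi(u).
\]
Thus $\delta_Yr_Y$ is also the identity, and $Y$ is $X$-reflexive.
\end{proof}

Lemma~\ref{der} gives small examples as well. If $A=\ker d\subseteq B$, then $K=A\oplus\Omega$, and the projection $K\to A$ makes the morphism totally integrable.

\begin{example}
Let $B=k[t]/(t^4)$, $\Omega=B/tB$ and $d(p)=p'(0)$. Then $A=\ker d$ has basis $1,t^2,t^3$. For $Y=A/t^2A$ the unit $\Phi_Y$ kills the non-zero class of $t^3$. So $F$ is not separable, although the morphism is totally integrable. The dimensions of $A,C,\tA,\tC$ are $3,1,5,2$.
\end{example}

\begin{example}
Let $B=k[s,t]/(s,t)^2$, $\Omega=B/sB$, $d(s)=t$ and $d(t)=0$. Then $A=\ker d=k[t]/(t^2)$, and Corollary~\ref{positive}(1) applies. The assumption of \cite[Theorem~3.4(1)]{Brz} would require $GF(Y)\subseteq Y\ot_AK$. It fails for $Y=A/tA$, where these spaces have dimensions $3$ and $2$.
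\end{example}

\section{Non-separable coinduction functors}

\noindent The algebra $\End_k(X)$ used above has no direct coalgebra analogue in infinite dimension. We use instead a sum of matrix coalgebras indexed by a quiver of comodules. The main work lies in the choice of the quiver.

\begin{lemma}\label{quiver}
Let $\Gamma$ be a quiver whose vertices are finite-dimensional right $\tC$-comodules $W$ and whose arrows are colinear maps $\phi:W\to W'$. For $V\in\M^\tC$ put
\[
L(V)=\Bigl(\bigoplus_W\Hom^\tC(W,V)\ot W\Bigr)\Big/\bigl\langle h\ot\phi(w)-h\phi\ot w\bigr\rangle,
\]
where $\phi:W\to W'$ is an arrow, $h\in\Hom^\tC(W',V)$ and $w\in W$. There is a morphism $(A,C)_\psi\to(k,\tC)_\twist$, with $\dim A=2$ and $\psi$ bijective, such that $FG=L\oplus L'$ for some functor $L'$. The counit vanishes on $L'$ and sends $[h\ot w]$ to $h(w)$. If $\Gamma$ is finite, $C$ is finite-dimensional.
\end{lemma}

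\begin{proof}
Let $C=C_0\oplus C_1$, where $C_0=\bigoplus_WW^*\ot W$ and $C_1=\bigoplus_{\phi:W\to W'}W'^*\ot W$. Choose dual bases $w_i,w^i$ for $W$ and $v_j,v^j$ for $W'$. Make $C$ a coalgebra by
\begin{align*}
\Delta(\xi\ot w)&=\sum_i(\xi\ot w_i)\ot(w^i\ot w),\\
\Delta((\xi\ot w)_\phi)&=\sum_j(\xi\ot v_j)\ot(v^j\ot w)_\phi+\sum_i(\xi\ot w_i)_\phi\ot(w^i\ot w).
\end{align*}
The counit is evaluation on $C_0$ and zero on $C_1$. Let $c\mapsto\bar c$ be $1$ on $C_0$ and $-1$ on $C_1$. Define $d:C\to C_0$ by
\[
d(C_0)=0,\qquad d((\xi\ot w)_\phi)=\xi\ot\phi(w)-\xi\phi\ot w.
\]
Then $d^2=0$, $\eps d=0$ and $d\bar c+\overline{dc}=0$. The equality $\sum_jv_j\ot v^j\phi=\sum_i\phi(w_i)\ot w^i$ gives
\[
\Delta(dc)=dc_{(1)}\ot\overline{c_{(2)}}+c_{(1)}\ot dc_{(2)}.
\]
These identities are the entwining axioms for $A=k[t]/(t^2)$ and the bijection
\[
\psi(c\ot1)=1\ot c,\qquad\psi(c\ot t)=t\ot\bar c+1\ot dc .
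\]

Put $f(t)=0$, $g(C_1)=0$ and $g(\xi\ot w)=\xi(w_{(0)})w_{(1)}$ on $C_0$. Then $g$ is a coalgebra map, and $gd=0$ because the arrows are colinear. So $(f,g)$ is a morphism. Since $V\square_\tC W^*=\Hom^\tC(W,V)$, we have
\[
G(V)=\Bigl(\bigoplus_W\Hom^\tC(W,V)\ot W\Bigr)\oplus\Bigl(\bigoplus_{\phi:W\to W'}\Hom^\tC(W',V)\ot W\Bigr),
\]
and $t$ acts by $V\ot d$. Finally $FG(V)=G(V)/G(V)t$. This gives the assertion, with $L'(V)$ the second summand.
\end{proof}

Fix $U\in\M^\tC$ which is not a generator. Some finite-dimensional comodule is then not generated by $U$, and we choose one, $Q$, of least dimension. The sum $Q'$ of the images of all morphisms $U\to Q$ is a proper subcomodule which contains every proper subcomodule of $Q$. Let $\pi:Q\to Q/Q'$ be the projection. A morphism $h$ into $Q$ is surjective if and only if $\pi h\ne0$, and $\pi h=0$ for all $h:U\to Q$.

Call a finite-dimensional comodule $W$ \emph{good} if there is an epimorphism $q:V\to Q$ such that $\pi qh=0$ for all morphisms $h:W\to V$.

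\begin{lemma}\label{good}
Let $W\subseteq U$ be a finite-dimensional subcomodule.

(1) There is a finite-dimensional subcomodule $W^+$, with $W\subseteq W^+\subseteq U$, such that $\pi h(W)=0$ for all $h:W^+\to Q$.

(2) $W$ is contained in a good subcomodule of $U$.
\end{lemma}

\begin{proof}
(1) The space $\Hom^\tC(U,Q)$ is the inverse limit of the finite-dimensional spaces $\Hom^\tC(W',Q)$, where $W'$ runs through the finite-dimensional subcomodules of $U$ containing $W$. Their images in $\Hom^\tC(W,Q)$ stabilise, say at $W'=W^+$. Directed inverse limits of finite-dimensional spaces are exact, being duals of direct limits. Hence the stable image is the image of $\Hom^\tC(U,Q)$, which is annihilated by $\pi$.

(2) If $W_1,W_2\subseteq U$ are good, with epimorphisms $V_i\to Q$, then $V_1\times_QV_2\to Q$ shows that $W_1+W_2$ is good. So it suffices to show that the sum $U_1$ of all good subcomodules is $U$.

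Call an epimorphism $q:V\to Q$ a \emph{cover} if $V$ is finite-dimensional and no proper subcomodule of $V$ maps onto $Q$. For a cover, $\pi qh\ne0$ implies that $h$ is surjective. If there are covers of arbitrarily large dimension, every finite-dimensional comodule is therefore good, and we are done.

Otherwise let $q:P\to Q$ be a cover of greatest dimension. The comodule $P$ is indecomposable, since $\pi q$ vanishes on its proper subcomodules. Moreover, every epimorphism $h:V\to P$ with $V$ finite-dimensional splits. Indeed, a subcomodule of $V$ minimal among those mapped onto $Q$ by $qh$ gives a cover. It maps onto $P$, and does so isomorphically by the maximality of $\dim P$. It follows that a finite-dimensional comodule with no direct summand isomorphic to $P$ is good.

The finite-dimensional algebra $\End^\tC(P)$ is local. Let $J$ be its radical. Given $u:P\to U$, write $u(P)^+=R\oplus P^n$, where $R$ has no summand isomorphic to $P$. Then $R\subseteq U_1$. By (1), the components $u_i:P\to P$ of $u$ satisfy $\pi qu_i=0$, so they lie in $J$. Therefore
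\[
\Hom^\tC(P,U)=\Hom^\tC(P,U_1)+\Hom^\tC(P,U)J.
\]
As $J$ is nilpotent, every morphism $P\to U$ has image in $U_1$. Every finite-dimensional subcomodule of $U$ is a direct sum of a good comodule and copies of $P$. Hence $U_1=U$.
\end{proof}

\begin{theorem}\label{neg2}
Suppose that $U\in\M^\tC$ is not a generator. There is a totally $U$-cointegrable morphism $(A,C)_\psi\to(k,\tC)_\twist$, with $\dim A=2$ and $\psi$ bijective, for which $G$ is not separable. If $U$ is finite-dimensional, $C$ can be chosen finite-dimensional.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{quiver} to the following quiver. Its vertices are the good subcomodules of $U$. Its arrows are the colinear maps $\phi:W\to W'$ such that
\begin{equation}\label{deep}
\pi h\phi=0\qquad\text{for all }h\in\Hom^\tC(W',Q).
\end{equation}

Write $\iota_W:W\to U$ for the inclusion. Let $W$ be a vertex and $e\in\End^\tC(U)$. By Lemma~\ref{good} there are vertices $W'\supseteq e(W)^+$, and for each of them $e|_W:W\to W'$ is an arrow. Thus in $L(U)$ we have
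\begin{equation}\label{rel}
[e\iota_W\ot w]=[\iota_{W'}\ot e(w)],\qquad w\in W.
\end{equation}
Every $w\in U$ lies in a vertex $W$. Taking for $e$ the identity, and a common $W'$ for two such vertices, we see that $\z(w)=[\iota_W\ot w]$ is independent of $W$. The map $\z:U\to L(U)$ is a colinear section of $\Psi_U$, and \eqref{rel} gives $L(e)\z=\z e$. Since $\tA=k$, these are conditions \eqref{u1} and \eqref{u2}.

Suppose that $G$ is separable. Projecting away $L'$, we obtain natural sections $\nu_V:V\to L(V)$ of the counit. For each vertex $W$ define $\pi_W:L(Q)\to Q/Q'$ by $h\ot w\mapsto\pi h(w)$ on the summand indexed by $W$, and by zero on the other summands. This is well defined, because by \eqref{deep} both terms of each relation are sent to zero.

On each element of $L(Q)$ only finitely many $\pi_W$ are non-zero, and $\sum_W\pi_W=\pi\Psi_Q$. Since $\pi\Psi_Q\nu_Q=\pi\neq0$, we have $\pi_W\nu_Q\ne0$ for some $W$. As $W$ is good, there is an epimorphism $q:V\to Q$ with $\pi_WL(q)=0$. Naturality gives
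\[
\pi_W\nu_Qq=\pi_WL(q)\nu_V=0,
\]
which contradicts the surjectivity of $q$.

If $U$ is finite-dimensional, it is good and all its endomorphisms satisfy \eqref{deep}. The same proof then works for the quiver with the single vertex $U$ and a basis of $\End^\tC(U)$ as arrows.
\end{proof}

\section{The range of the integrability criteria}

\noindent The two constructions show that the conditions on $A$ and $\tC$ in Corollary~\ref{positive} cannot be weakened.

\begin{theorem}\label{range}
Let $k$ be a field.

(1) For an algebra $A$ the following are equivalent:
\begin{itemize}
\item[(a)] for every morphism $(A,C)_\psi\to(\tA,\tC)_\tpsi$ with $\psi$ bijective, $-\ot_A\tA$ is separable if and only if the morphism is totally integrable;
\item[(b)] every finitely presented right $A$-module is reflexive.
\end{itemize}

(2) For a coalgebra $\tC$ the following are equivalent:
\begin{itemize}
\item[(a)] for every morphism $(A,C)_\psi\to(\tA,\tC)_\tpsi$ with $\tpsi$ bijective, $-\square_\tC C$ is separable if and only if the morphism is totally cointegrable;
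\item[(b)] $\tC$ is a generator of $\M^\tC$.
\end{itemize}

\noindent In each part, if (b) fails there is a counterexample to (a) with both entwining maps bijective. It can be chosen finite-dimensional if the given algebra or coalgebra is.
\end{theorem}

\begin{proof}
Corollary~\ref{positive} shows that (b) implies (a). If (b) fails, apply Theorem~\ref{neg1} with $X=A$, or Theorem~\ref{neg2} with $U=\tC$, and then Proposition~\ref{compare}.
\end{proof}

\begin{corollary}
(1) A left and right noetherian algebra satisfies the conditions of Theorem~\ref{range}(1) if and only if it is quasi-Frobenius.

(2) A Hopf algebra satisfies the conditions of Theorem~\ref{range}(2) if and only if it has a non-zero integral functional.
\end{corollary}

\begin{proof}
(1) Finitely generated modules over a quasi-Frobenius ring are reflexive. Conversely, the kernel of $Y\to Y^{**}$ is ${\rm Ext}^1_A({\rm Tr}\,Y,A)$, and every finitely generated left module is a transpose ${\rm Tr}\,Y$ \cite{AuB}. So (b) makes $A$ left self-injective by Baer's criterion, and hence quasi-Frobenius.

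(2) If a Hopf algebra $H$ generates $\M^H$, there is a non-zero colinear map $H\to k$, that is, an integral. Conversely, such a map gives an epimorphism $V\ot H\to V$ for every comodule $V$. With the diagonal coaction $V\ot H$ is a Hopf module, so it is a direct sum of copies of $H$.
\end{proof}

Every von Neumann regular algebra also satisfies Theorem~\ref{range}(1)(b). Coalgebras which generate their comodules are studied in \cite{HT} and \cite{Iov}; they need not be quasi-co-Frobenius.

Theorem~\ref{main} covers non-bijective entwining maps, but we do not determine the exact range of the original criteria for such maps. The last example shows that bijectivity cannot be omitted from Theorem~\ref{range}(2), even for a cosemisimple coalgebra.

\begin{example}
Let $\Sigma=\{0,1,2,\dots\}\cup\{\infty\}$. Let $H$ be the monoid of maps $\Sigma\to\Sigma$ fixing $\infty$, acting on the right, and let $H_0$ be the stabiliser of $0$. Put $\tA=kH$ and $A=kH_0$. Let $\tC$ have a basis of group-like elements $c_s$, $s\in\Sigma$, and set $\tpsi(c_s\ot h)=h\ot c_{sh}$. The inclusion $f$ and $g(1)=c_0$ form a morphism $(A,k)_\twist\to(\tA,\tC)_\tpsi$. It is totally cointegrable, but $G$ is not separable.
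\end{example}

\begin{proof}
Let $j\in H$ be the successor map. Since $H=jH_0$, the elements $j\ot h$ span $Z=\tA\ot_A\tA$. The map $h\mapsto(jh,0h)$ is a bijection $H\to H\times\Sigma$. Hence
\[
\can:Z\to N=\tA\ot\tC,\qquad h'\ot h\mapsto h'h\ot c_{0h},
\]
is bijective. It is left $\tA$-linear and a morphism of entwined modules, so $\z(c)=\can^{-1}(1\ot c)$ is colinear and satisfies (C1) and (C3).

Explicitly, $\z(c_s)=j\ot h$ with $jh=1$ and $0h=s$. The two sides of (C2) at $c_s$ are $(j\ot c_0)\ot h$ and $(j\ot c_{sj})\ot h$. The isomorphism $N\ot_\tA\can:N\ot_A\tA\to N\ot\tC$ sends both to $1\ot c_s\ot c_s$, so (C2) holds.

Finally, $kc_\infty$ with the trivial $H$-action is a non-zero entwined module, and $G(kc_\infty)=0$. Thus $\Psi$ has no section.
\end{proof}

\end{document}
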